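\documentclass[aps,onecolumn,prd,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Jm}{J^{\rm min}}
\newcommand{\gst}{\geq_{\rm st}}
\newcommand{\lst}{\leq_{\rm st}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\uPhi}{\,{\rm cm^3\,s^{-1}\,GeV^{-2}}}

\begin{document}

\title{Halo-independent dark matter bounds from Milky Way dwarf satellite galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on $s$-wave dark matter annihilation in dwarf spheroidal galaxies that need no halo profile, no model of velocity anisotropy, and no prior. We first find the exact minimum of the $J$-factor over all spherical equilibria with a given light profile and velocity dispersion. For six leading targets, it is only a factor of $1.5$--$2$ below current NFW estimates. A companion inequality holds for halos of arbitrary shape. We then construct a weighted stacked upper limit that includes the kinematic uncertainty. For Gaussian stellar velocities, we prove its coverage for any number of photons and as few as two stars per galaxy. In the Gaussian limit, the underlying test is the most powerful one valid for all halos. An approximate evaluation with published Fermi-LAT counts for five galaxies gives $\Phi_{PP}<1.2\times10^{-29}\uPhi$ at 95\% confidence. This number is weaker than limits that assume a halo model; the improvement lies in the assumptions removed and in the coverage guarantee.
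\end{abstract}

\maketitle

\section{Introduction}

Gamma-ray observations of dwarf spheroidal galaxies (dSphs) give some of the most trusted limits on dark matter (DM) annihilation~\cite{GSK,Fermi15,McDaniel,Circiello}. The photons constrain the product of a particle physics factor $\Phi_{PP}$ and an astrophysical $J$-factor. The latter usually comes from fitting a parametric halo to stellar velocities, so the limit depends on the chosen profile, anisotropy, and priors. The priors alone move current limits by a factor of $2$--$4$~\cite{Raman} (see also Ref.~\cite{Ando}).

Boddy \textit{et al.}~\cite{MADHAT}, building on Refs.~\cite{GSK,GSKW}, stacked 54 dSphs with optimized weights and empirical backgrounds. Their limit needs no background model, but its confidence level applies only if the adopted $J$-factors are exact. They display the $J$-factor uncertainty as a band, obtained by shifting all $J$-factors by $1\sigma$, which has no confidence level. The issue is most acute for Carina~III, which strengthens their limit by a factor of about 3 on the basis of four stars.

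In this work, we remove the halo model from this analysis and replace the band by a confidence limit. There are three results.
\begin{enumerate}
\item Every spherical equilibrium obeys $J\geq\Jm$, where $\Jm$ is an explicit function of observables and cannot be increased [Eq.~\eqref{eq:floor}]. A similar bound requires no symmetry of the halo [Eq.~\eqref{eq:shape}].
\item A stacked limit built on $\Jm$ has at least its nominal coverage at finite sample size, whatever the true halos and dispersions [Eqs.~\eqref{eq:p} and \eqref{eq:limit}].
\item In the Gaussian limit, an explicit choice of weights makes the test most powerful [Eq.~\eqref{eq:opt}]. The weights of Ref.~\cite{MADHAT} are a special case.
\end{enumerate}

The closest precedent for the first result is the work of Ullio and Valli~\cite{UV}. They inverted the Jeans equation for Ursa Minor over families of anisotropy profiles and found minimal $J$-factors $2$--$4$ times below the usual ones. Formulas for particular halo profiles appear in Refs.~\cite{Evans,Sanders}, and Pace and Strigari~\cite{PS} fitted a scaling relation to Navarro--Frenk--White (NFW) models. The virial theorem has been used to normalize flattened halos~\cite{Sanders} and to estimate masses independently of anisotropy~\cite{Errani}. Here we use it to minimize $J$ over all profiles.

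On the statistical side, Ref.~\cite{GSKW} pointed out the difficulty of giving a frequentist meaning to a limit that includes halo uncertainty. Likelihood analyses, including the latest~\cite{Circiello,Raman}, profile over a $J$-factor distribution derived from a halo model. Chiappo \textit{et al.}~\cite{Chiappo} removed the priors but kept a parametric halo, and checked coverage by simulation for sufficiently large stellar samples. D'Amico~\cite{DAmico} recently gave analytic approximations to profiled limits. To our knowledge, neither the exact minimum of $J$ nor a finite-sample guarantee uniform over halos has been obtained before.

Section~\ref{sec:formalism} derives the three results, Section~\ref{sec:application} applies them to published data, and Section~\ref{sec:conclusion} summarizes. Supporting derivations are in the appendices.

\section{General Formalism}
\label{sec:formalism}

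We follow the notation of Ref.~\cite{MADHAT} and abbreviate $\Phi_{PP}$ as $\Phi$. The count in energy bin $j$ from the region of interest (ROI) around dSph $i$ is $N^O_{ij}=N^S_{ij}+N^B_{ij}$. The mean signal is
\begin{equation}
\bar N^S_{ij}=\Phi\,\epsilon_{ij}J_i,\qquad
\Phi=\frac{(\sigma v)_0N_\gamma}{8\pi m_X^2},\qquad
J=\frac1{D^2}\int_{\rm ROI}d^3r\,\rho^2 .
\label{eq:signal}
\end{equation}
Here $N_\gamma$ is the number of photons per annihilation in the analyzed energy range, $\epsilon_{ij}$ is the exposure times the fraction of those photons in bin $j$, and $D$ is the distance. For a small angular radius $\theta$, the ROI is a cylinder of radius $R_0=D\theta$.

\subsection{The minimum $J$-factor}
\label{sec:floor}

Consider a spherical dSph in a steady state. Its stars have number density $\nu(r)$, normalized to one, and finite kinetic energy. Let $\sigma_{\rm los}^2$ be the line-of-sight velocity variance of the whole stellar population. For any anisotropy, the virial theorem~\cite{BT} gives
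\begin{equation}
\sigma_{\rm los}^2=\frac{4\pi G}{3}\int_0^\infty dr\,r\,\nu(r)M(r),
\end{equation}
where $M$ is the total enclosed mass. Let $\sigma_\star^2$ be the contribution of the stellar mass to the right side, and define $\sigma^2=\sigma_{\rm los}^2-\sigma_\star^2$. Writing the DM mass as an integral of $\rho$ and exchanging the integrations, we find
\begin{equation}
\sigma^2=G\int d^3r\,\rho K,\qquad K(r)=\frac{4\pi}{3}\int_r^\infty ds\,s\,\nu(s).
\label{eq:linear}
\end{equation}
Thus the dispersion is linear in $\rho$, with a kernel fixed by photometry.

The $J$-factor is quadratic in $\rho$. The fraction of a shell of radius $r$ inside the ROI is $c(r)=1$ for $r\leq R_0$ and $c(r)=1-\sqrt{1-R_0^2/r^2}$ otherwise, so $D^2J=\int d^3r\,c\rho^2$. The Cauchy--Schwarz inequality gives $(\int\rho K)^2\leq\int c\rho^2\int K^2/c$. Therefore every spherical halo satisfies
\begin{equation}
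\boxed{\;J\geq\Jm\equiv\frac{\sigma^4}{G^2D^2L},\qquad L=\int d^3r\,\frac{K^2}{c}\;}
\label{eq:floor}
\end{equation}
Equality holds for $\rho\propto K/c$. This density is non-negative, and placing the stars and DM on randomly oriented circular orbits makes it an equilibrium. Truncating it at large radius gives halos of finite mass that come arbitrarily close to equality. The constant $L$ is therefore the best possible.

For a Plummer profile with projected half-light radius $a$ and stellar mass $M_\star$, we have $K=(3a)^{-1}(1+r^2/a^2)^{-3/2}$ and $\sigma_\star^2=\pi GM_\star/32a$. The integral is evaluated in Appendix~\ref{app:J}, with the result
\begin{align}
\Jm&=\frac{36}{\pi^2g}\,\frac{\sigma^4}{G^2D^2a}
=\frac{5.48\times10^{17}\,{\rm GeV^2\,cm^{-5}}}{g}
\left(\frac{\sigma}{5\,{\rm km/s}}\right)^4
\left(\frac{100\,{\rm kpc}}{D}\right)^2\frac{100\,{\rm pc}}{a},
\label{eq:plummer}\\
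g&=1+\frac{3+4X^2}{X^2(1+X^2)^{3/2}}
+\frac{2}{\pi X^2}\left[(3-X^2)\,{\rm arccot}\,X+\frac{X(3+X^2)}{1+X^2}\right],
\label{eq:g}
\end{align}
where $X=R_0/a$. For large $X$, $g\simeq1+7.4/X^3$. Equation~\eqref{eq:plummer} has the same exponents as the empirical relation of Ref.~\cite{PS}, with coefficient $10^{17.74}$ in place of $10^{17.87}$. For a compact dSph, that relation is thus within $0.13$ dex of a strict lower bound.

Spherical symmetry of the halo can be dropped. Suppose the stars are stratified on similar ellipsoids of any orientation, with circularized Plummer radius $a$. Let $\rho$ be arbitrary, with a fraction $\eta$ of all annihilations inside the ROI. Appendix~\ref{app:J} shows that
\begin{equation}
J\geq\frac{20\,\eta}{\pi^2S}\,\frac{\sigma^4}{G^2D^2a},
\label{eq:shape}
\end{equation}
where $S$, given in Eq.~\eqref{eq:S}, depends only on the shape of the \emph{stellar} distribution. For a spheroid seen along its axis, with depth $1/2$, $1$, or $2$ times its width, $S=0.24$, $1$, or $3.2$. We do not claim that Eq.~\eqref{eq:shape} is sharp.

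\subsection{Including kinematic uncertainty}

Both bounds have the form $J_i\geq\Jm_i=C_i\sigma_i^4$, and $\sigma_i$ must be estimated from a finite sample. We make three assumptions.
\begin{enumerate}
\item[(A1)] Each dSph satisfies $J_i\geq C_i\sigma_i^4$ with a known constant $C_i$.
\item[(A2)] We measure $n_i\geq2$ independent Gaussian velocities with a common mean. Their variances are at most $\sigma_i^2+\delta_i^2$, where the known constant $\delta_i^2$ accounts for measurement error and $\sigma_\star^2$. The samples are independent of each other and of the photons.
\item[(A3)] The $N^S_{ij}$ are Poisson variables, independent of each other and of the background. The background has a known joint distribution and may be correlated between bins or targets.
\end{enumerate}

We write $Y\gst Y'$ if $P(Y\leq t)\leq P(Y'\leq t)$ for all $t$. This order is preserved when independent variables are added. Throughout, $Z$ denotes a standard normal variable and $z_\beta$ its $\beta$ quantile, with $\beta>1/2$. Appendix~\ref{app:st} proves two exact comparisons:
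\begin{align}
\ln(\chi^2_m/m)&\lst\sqrt{2/m}\;Z,\label{eq:chi}\\
\sum_kw_kN_k+w_{\max}&\gst\sum_kw_k\lambda_k+\Big(\sum_kw_k^2\lambda_k\Big)^{1/2}Z.\label{eq:pois}
\end{align}
In the second, the $N_k$ are independent Poisson variables with means $\lambda_k$, and $0\leq w_k\leq w_{\max}$.

Fix a reference dispersion $\sigma_{r,i}>0$ independently of the data, and let $J_i^r=C_i\sigma_{r,i}^4$. From the unbiased sample variance $s_i^2$, define
\begin{equation}
\tilde J_i=J_i^r\left[1+\gamma_i\ln\frac{s_i^2}{\sigma_{r,i}^2+\delta_i^2}\right],\qquad
\gamma_i=2\left(1+\frac{\delta_i^2}{\sigma_{r,i}^2}\right),\qquad
\tau_i=\gamma_i\sqrt{\frac{2}{n_i-1}} .
\end{equation}
The function $u\mapsto C_i\max(e^u-\delta_i^2,0)^2$ is convex and equals $\Jm_i$ at $u=\ln(\sigma_i^2+\delta_i^2)$. The estimator $\tilde J_i$ is its tangent line at the reference point, evaluated at $u=\ln s_i^2$. A convex function lies above its tangent, so
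\[
\tilde J_i-\Jm_i\leq J_i^r\gamma_i\ln\frac{s_i^2}{\sigma_i^2+\delta_i^2}.
\]
By (A2), $(n_i-1)s_i^2$ is a sum of $n_i-1$ independent $\chi_1^2$ variables with coefficients at most $\sigma_i^2+\delta_i^2$. Equation~\eqref{eq:chi} then gives, for every true $\sigma_i$,
\begin{equation}
\tilde J_i\lst\Jm_i+J_i^r\tau_iZ .
\label{eq:Jst}
\end{equation}
This is the only property of the velocity data that we need. It also holds for $\tilde J_i=J_i^r[1+\ln(\hat J_i/J_i^r)]$ whenever $\ln\hat J_i$ is a Gaussian measurement of $\ln\Jm_i$ with standard deviation $\tau_i$. In that form, $\tau_i$ can include errors in distance and size.

\subsection{The stacked limit}

Choose weights $w_{ij}\geq0$ and a constant $0<\kappa\leq1/w_{\max}$, independently of the photons and the velocities. Define
\begin{equation}
\NN^{S,B,O}=\sum_{ij}w_{ij}N_{ij}^{S,B,O},\quad
b_i=\sum_jw_{ij}(1-\kappa w_{ij})\epsilon_{ij},\quad
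A=\sum_ib_i\tilde J_i,\quad
V_J=\sum_i(b_iJ_i^r\tau_i)^2 .
\end{equation}
Our test statistic is $T(\Phi)=\NN^O+w_{\max}-\Phi A$.

Let $\Phi$ be the true value, and let $m=\sum w_{ij}\bar N^S_{ij}$ and $v=\sum w_{ij}^2\bar N^S_{ij}$ be the mean and variance of $\NN^S$. Since $b_i\geq0$, Eqs.~\eqref{eq:pois} and \eqref{eq:Jst} and independence imply
\[
T(\Phi)\gst\NN^B+m-\Phi\sum_ib_i\Jm_i+\sqrt{v+\Phi^2V_J}\;Z,
\]
with $Z$ independent of $\NN^B$. By (A1), $m-\kappa v=\Phi\sum_ib_iJ_i\geq\Phi\sum_ib_i\Jm_i$. Hence
\begin{equation}
T(\Phi)\gst Y_v\equiv\NN^B+\kappa v+\sqrt{v+\Phi^2V_J}\;Z .
\label{eq:master}
\end{equation}
The unknown halos now enter only through the single number $v$. We set
\begin{equation}
p(\Phi)=\sup_{v\geq0}P\big[Y_v\leq T_{\rm obs}(\Phi)\big],\qquad
\Phi^{\rm bound}=\sup\{\Phi:p(\Phi)>1-\beta\}.
\label{eq:p}
\end{equation}
\emph{Under (A1)--(A3), $P(\Phi\leq\Phi^{\rm bound})\geq\beta$ for every $\Phi$, every set of halos, and every set of true dispersions.} To see this, let $F$ be the distribution function of $Y_v$ at the true $v$. Then $p\geq F(T)$, and Eq.~\eqref{eq:master} gives
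\[
P[p\leq1-\beta]\leq P[F(T)\leq1-\beta]\leq P[F(Y_v)\leq1-\beta]\leq1-\beta .
\]
Equation~\eqref{eq:p} requires only the empirical distribution of $\NN^B$, smoothed with a Gaussian.

A closed form is available if $\NN^B\gst\bar\NN^B+\sqrt{V_B}\,Z$ for some constants $\bar\NN^B$ and $V_B\geq z_\beta^2w_{\max}^2/4$. Take $\kappa=z_\beta/(2\sqrt{V_B})$ and write $V=V_B+\Phi^2V_J$. By Eq.~\eqref{eq:master}, with probability at least $\beta$,
\[
T(\Phi)\geq\bar\NN^B+\kappa v-z_\beta\sqrt{V+v}\geq\bar\NN^B-z_\beta\sqrt V .
\]
The last step uses $\sqrt{V+v}\leq\sqrt V+v/(2\sqrt{V_B})$. With $\Delta=\NN^O+w_{\max}-\bar\NN^B$, this reads $\Phi A-z_\beta\sqrt{V_B+\Phi^2V_J}\leq\Delta$. If $A>z_\beta\sqrt{V_J}$, the left side increases with $\Phi$, and solving the quadratic gives
\begin{equation}
\boxed{\;\Phi\leq\frac{A\Delta+z_\beta\sqrt{V_B\,(A^2-z_\beta^2V_J)+V_J\Delta^2}}{A^2-z_\beta^2V_J}\;}
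\label{eq:limit}
\end{equation}
Otherwise we report no limit. The algebraic form is that of Fieller's interval for a ratio~\cite{Fieller}, and it also arises from a Gaussian prior on $J$~\cite{DAmico}. Here it has coverage at least $\beta$ with a Poisson signal and a finite stellar sample.

The requirement that the weights be independent of the velocities matters. Consider many identical dSphs with estimates $\hat J_i=Je^{\tau Z_i}$, weighted in proportion to $\hat J_i$ as in Ref.~\cite{MADHAT}. By the law of large numbers, the limit that treats the $\hat J_i$ as exact tends to
\[
\Phi\,\frac{\langle e^{\tau Z}\rangle}{\langle e^{2\tau Z}\rangle}=\Phi\,e^{-3\tau^2/2}.
\]
The weak edge of the $1\sigma$ band is larger by $e^\tau$. For $\tau>2/3$, or $0.29$ dex, even that edge excludes the true $\Phi$ with probability tending to one. Weights based on photometry, or on a separate set of stars, avoid this bias.

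\subsection{Optimal weights}
\label{sec:opt}

Any fixed weights and reference values give a valid limit. We optimize them in the Gaussian limit, defined as follows. The count vector $\mathbf N_i$ is Gaussian, with mean $\bar{\mathbf N}_i^B+\Phi J_i\boldsymbol\epsilon_i$ and fixed covariance $\Sigma_i$. The measurement $y_i=\ln\hat J_i$ is Gaussian, with mean $\ln\Jm_i$ and variance $\tau_i^2$. All of these are independent. The corrections involving $\kappa$ and $w_{\max}$ are then absent, and we exclude $\Phi$ when $T(\Phi)<\bar\NN^B-z_\beta\sqrt V$.

We wish to maximize the probability of excluding a given $\Phi$ when there is no annihilation and the minimum $J$-factors take design values $J_i^0$. Let $t_i^2=(\Phi J_i^0)^2\,\boldsymbol\epsilon_i^T\Sigma_i^{-1}\boldsymbol\epsilon_i$, and choose
\begin{equation}
\Omega_ie^{\Omega_i}=2\tau_i^2t_i^2,\qquad
J_i^r=J_i^0e^{-\Omega_i/2},\qquad
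\mathbf w_i=J_i^r\,\Sigma_i^{-1}\boldsymbol\epsilon_i .
\label{eq:opt}
\end{equation}
\emph{This test is most powerful among all tests based on $(\mathbf N_i,y_i)$ that are valid whenever $J_i\geq\Jm_i$.} Its power is $P(Z\leq d-z_\beta)$, where
\begin{equation}
d^2=\sum_i\frac{\Omega_i(\Omega_i+2)}{4\tau_i^2}.
\label{eq:power}
\end{equation}

To prove this, consider the particular signal hypothesis $J_i=\Jm_i=J_i^r$. Up to a constant, its log-likelihood ratio against the no-annihilation hypothesis is $\sum_i[\Phi\,\mathbf w_i\cdot\mathbf N_i-\Omega_iy_i/(2\tau_i^2)]$. Equation~\eqref{eq:opt} gives
\[
\Phi^2(\mathbf w_i\cdot\boldsymbol\epsilon_i)J_i^r=t_i^2e^{-\Omega_i}=\frac{\Omega_i}{2\tau_i^2},
\]
so this ratio equals $\Phi\,T(\Phi)$ up to a constant. Under any allowed signal hypothesis, $T-\bar\NN^B$ is Gaussian with variance $V$ and non-negative mean, and the mean vanishes for our particular one. The test is therefore valid for all halos, and it is the Neyman--Pearson test for the particular hypothesis. Any competing test must also be valid for that hypothesis, so it cannot have more power. The squared separation of the two hypotheses is $\sum_i[\Omega_i/(2\tau_i^2)+\Omega_i^2/(4\tau_i^2)]$, which is Eq.~\eqref{eq:power}.

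Because Eq.~\eqref{eq:floor} is attained, the hypothesis used in this proof corresponds to an actual equilibrium. The value of $\Phi$ at which $d=z_\beta$ is thus the best median limit of any halo-independent analysis of these data. For $\tau_i\to0$ and $\Sigma_i={\rm diag}(\bar N^B_{ij})$, we recover the weights $w_{ij}\propto\bar N^S_{ij}/\bar N^B_{ij}$ of Refs.~\cite{GSKW,MADHAT}. For $\tau_i>0$, the significance contributed by one dSph grows only logarithmically at large $J$. If correlations make some optimal weights negative, they must be set to zero before the finite-sample guarantee is invoked.

For one dSph, the condition $d=z_\beta$ reproduces the log-normal penalty found by profiling in Ref.~\cite{DAmico}. Testing a convex hypothesis at its nearest point is a standard idea in statistics~\cite{GJN}.

\section{Constraints on DM annihilation}
\label{sec:application}

All numbers in this section were obtained by hand from published tables. They involve the approximations stated below, and so do not carry the exact guarantee of Section~\ref{sec:formalism}.

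\subsection{Fermi-LAT data}

We use the 14-year exposures, mean backgrounds, and observed counts tabulated in Ref.~\cite{MADHAT}. They refer to a single bin, $1$--$100$ GeV, and to $\theta=0.5^\circ$. Like that reference, we neglect photons scattered out of the ROI by the point spread function. They can be included by taking $c(r)$ to be the probability that a photon emitted at radius $r$ is reconstructed inside the ROI.

The table does not give the background distributions. We approximate them by independent Gaussians with variance $V_i=\bar N_i^B+(0.12\,\bar N_i^B)^2$. The coefficient matches the lower tail of the residuals, which is the tail relevant to an upper limit. Of the 93 tabulated targets, 15 lie more than $\sqrt{V_i}$ below their mean, and 4 lie more than $1.645\sqrt{V_i}$ below it.\footnote{The four have ID numbers 5, 7, 59, and 75. The other eleven are 8, 12, 18, 26, 32, 37, 60, 77, 80, 83, and 86.} The Gaussian expectations are $14.8$ and $4.7$.

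\subsection{Minimum $J$-factors for dSphs}

Table~\ref{tab:J} evaluates Eq.~\eqref{eq:plummer}. We assume spherical Plummer light profiles and take each published dispersion to represent the whole galaxy. Appendix~\ref{app:J} shows how to treat a sample confined to the inner region.

\begin{table}[h]
\begin{tabular}{l|cccc|c|cc}
\hline\hline
Name & $D$ [kpc] & $a$ [pc] & $\sigma_{\rm los}$ [km/s] & $g$ & $\log_{10}\Jm$ & Ref.~\cite{Raman} & Ref.~\cite{MADHAT}\\
\hline
Draco         & 81.5 & 194 & 9.55 & 1.14 & 18.69 & 18.90 & 18.83\\
Ursa Minor    & 70   & 250 & 8.86 & 1.46 & 18.47 & 18.78 & 18.75\\
Sculptor      & 83.9 & 223 & 8.7  & 1.20 & 18.38 & 18.58 & 18.58\\
Segue 1       & 22.9 & 20  & 4.0  & 1.01 & 19.33 & 19.5  & 19.12\\
Reticulum II  & 31.6 & 37  & 3.6  & 1.02 & 18.59 & 18.9  & 18.96\\
Ursa Major II & 34.7 & 92  & 6.3  & 1.20 & 19.02 & 19.2  & 19.44\\
\hline
Carina III    & 27.8 & 20  & 5.6  & 1.00 & 19.75 & 20.3  & 20.2\\
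\hline
\end{tabular}
\caption{Minimum $J$-factors in ${\rm GeV^2\,cm^{-5}}$ at the central dispersions, compared with the standard-prior NFW fits of Ref.~\cite{Raman} and the values adopted in Ref.~\cite{MADHAT}, which rest on older kinematics. Inputs are from Ref.~\cite{Raman}, with $a$ equal to $3/4$ of the deprojected half-light radius, supplemented by Refs.~\cite{Munoz,McDaniel,CarIII} for Sculptor, Segue 1, and Carina III. We subtract $\sigma_\star^2=0.8$, $0.6$, and $4.0\,{\rm km^2/s^2}$ in the first three rows; it is negligible in the others.}
\label{tab:J}
\end{table}

For the first six targets, the minimum is $0.17$--$0.31$ dex below the current NFW value. At these dispersions, no spherical profile or anisotropy can lower their $J$-factors by more than a factor of about 2. This conclusion does not depend on the gamma-ray data, so it also bears on the likelihood analyses of Refs.~\cite{Circiello,Raman}.

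\subsection{Results}

We set the design values $J_i^0$ from photometry, using $\sigma=9$ km/s for every classical dSph and $4$ km/s for every ultra-faint one. From the sample of Ref.~\cite{Raman}, we keep the three classical and two ultra-faint dSphs with the largest $t_i$, omitting Willman~1 because it may be out of equilibrium. This rule uses no individual dispersion, although we chose it after the data were public. Sculptor's ROI contains a catalogued source~\cite{McDaniel}, which can only weaken the limit.

We use the log-normal form of Eq.~\eqref{eq:Jst}, with $\hat J_i$ equal to the minimum $J$-factor in Table~\ref{tab:J}. For $\tau_i$, we adopt the larger of the two errors on $\ln J$ in the standard-prior fit of Ref.~\cite{Raman}. Equation~\eqref{eq:power} then gives an optimal median 95\% limit of $4.5\times10^{-30}\uPhi$. We fix the weights at this value of $\Phi$ and list them in Table~\ref{tab:stack}. For data equal to the design expectation, Eq.~\eqref{eq:limit} gives $4.7\times10^{-30}$, so the corrections for Poisson statistics cost about 4\%.

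\begin{table}[h]
\begin{tabular}{l|ccc|cc|ccc}
\hline\hline
Name & $\bar N^B$ & $N^O$ & $V_i$ & $\tau_i$ & $\Omega_i$ & $w_i$ & $\epsilon_iJ_i^r$ & $\tilde J_i/J_i^r$\\
\hline
Draco        & 262 & 229 & 1250 & 0.18 & 0.01 & 0.31 & 3.37 & 1.23\\
Ursa Minor   & 207 & 182 & 824  & 0.25 & 0.03 & 0.41 & 2.92 & 0.94\\
Sculptor     & 117 & 157 & 314  & 0.25 & 0.03 & 0.68 & 1.83 & 0.77\\
Segue 1      & 158 & 180 & 517  & 1.15 & 2.05 & 1    & 4.45 & 2.03\\
Reticulum II & 155 & 178 & 501  & 0.92 & 0.64 & 0.71 & 3.06 & 0.90\\
\hline
\end{tabular}
\caption{Inputs to Eq.~\eqref{eq:limit}. The column $\epsilon_iJ_i^r$ is the reference signal count for $\Phi=10^{-30}\uPhi$.}
\label{tab:stack}
\end{table}

With $\Phi$ in units of $10^{-30}\uPhi$, the table gives $V_B=1174$, $\kappa=0.024$, $\Delta=46$, $A=14.05$, and $V_J=29.1$. At 95\% confidence, Eq.~\eqref{eq:limit} yields
\begin{equation}
\Phi_{PP}<1.2\times10^{-29}\uPhi,\qquad
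(\sigma v)_0<\frac{3\times10^{-28}\,{\rm cm^3\,s^{-1}}}{N_\gamma}\left(\frac{m_X}{\rm GeV}\right)^2 .
\label{eq:result}
\end{equation}
It lies above the median expectation mainly because the weighted count has a $1.3\sigma$ excess.

For comparison, we apply the weights and $J$-factors of Ref.~\cite{MADHAT} to the same five targets and the same Gaussian background. The fixed-$J$ limit is about $5\times10^{-30}$, and the weak edge of its band is $1.0\times10^{-29}$. Allowing every spherical halo and including the kinematic uncertainty thus costs only about 20\% relative to that edge.

Finally, we consider Carina III. With four stars and negligible measurement error, $\tau=\sqrt{8/3}=1.63$. Suppose its true dispersion equals the measured $5.6$ km/s, so that $t=0.66\,\Phi$ in the units above. Adding it to Eq.~\eqref{eq:power} lowers the optimal median limit from $4.5$ to $3.3$. In the Gaussian approximation, its halo-independent gain over these five targets is therefore a factor of $1.4$.

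\section{Conclusion}
\label{sec:conclusion}

We have shown that a dSph limit on $s$-wave annihilation does not need a halo model. The light profile and one velocity dispersion determine the exact minimum of the $J$-factor over spherical halos, and the NFW estimates for the leading targets lie within a factor of about 2 of it. This minimum leads to a stacked limit whose coverage is guaranteed at finite sample size and whose power is optimal in the Gaussian limit.

Some assumptions remain. The galaxies must be in equilibrium, and unresolved binaries or foreground stars can violate (A2). Without spherical symmetry, one needs bounds on the depth of the stellar distribution and on the fraction of the signal inside the ROI.

Equation~\eqref{eq:result} uses five targets, one energy bin, and an approximate background. It excludes no cross section that the halo-dependent analyses of Refs.~\cite{MADHAT,Circiello,Raman} allow. The natural next step is to evaluate Eq.~\eqref{eq:p} with the public binned backgrounds of Ref.~\cite{MADHAT} and individual stellar velocities.

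\appendix

\section{Details of the $J$-factor bounds}
\label{app:J}

\subsection{Plummer profile}

For $c=1$, we have $L=L_\infty=(4\pi a/9)\int_0^\infty dx\,x^2(1+x^2)^{-3}=\pi^2a/36$. For $x=r/a>X$, we have $1/c=(x^2+x\sqrt{x^2-X^2})/X^2$. Hence $g=L/L_\infty=1+16(I_1+I_2)/(\pi X^2)$, where
\begin{align}
I_1&=\int_X^\infty dx\,\frac{x^3\sqrt{x^2-X^2}}{(1+x^2)^3}
=\int_0^\infty dt\,\frac{t^2(t^2+X^2)}{(t^2+1+X^2)^3}
=\frac{\pi(3+4X^2)}{16(1+X^2)^{3/2}},\\
I_2&=\int_X^\infty dx\,\frac{x^2(x^2-X^2)}{(1+x^2)^3}
=\frac18\left[(3-X^2)\,{\rm arccot}\,X+\frac{X(3+X^2)}{1+X^2}\right].
\end{align}
These give Eq.~\eqref{eq:g}.

\subsection{Limited radial coverage}

Suppose stars are selected with a bounded, non-increasing weight $W(R)\geq0$ in projected radius, normalized so that its stellar average is $\langle W\rangle=1$. With $R=r\sqrt{1-\mu^2}$, define
\[
P(r)=\int_0^1d\mu\,\mu^2W,\qquad Q(r)=\int_0^1d\mu\,(1-\mu^2)W,\qquad \xi(r)=\int_0^rds\,P(s).
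\]
Since $P$ is non-increasing, $\xi\geq rP$. Since $W$ and $\mu^2$ are both non-decreasing in $\mu$, Chebyshev's integral inequality gives $P\geq(P+Q)/3$. Thus $Q\leq2P\leq2\xi/r$.

Let $\sigma_r$ and $\sigma_t$ be the radial and one-dimensional tangential dispersions. The Jeans equation is $(r^2\nu\sigma_r^2)'-2r\nu\sigma_t^2=-G\nu M$. We multiply it by $4\pi\xi$ and integrate by parts. The boundary terms vanish along suitable sequences of radii, because $\xi/r$ is bounded and the kinetic energy is finite. The result is
\begin{equation}
\langle Wv_{\rm los}^2\rangle=\langle P\sigma_r^2+Q\sigma_t^2\rangle
\leq\Big\langle\xi'\sigma_r^2+\frac{2\xi}{r}\sigma_t^2\Big\rangle
=4\pi G\int_0^\infty dr\,\nu\,\xi M .
\end{equation}
The inequality in Eq.~\eqref{eq:floor} therefore holds for the dispersion of the selected stars, with $K=4\pi\int_r^\infty ds\,\nu\xi$ used in both $L$ and $\sigma_\star^2$. For $W=1$, we have $\xi=r/3$ and recover Eq.~\eqref{eq:linear}.

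\subsection{Halos of arbitrary shape}

Let $z$ be the line-of-sight coordinate, and let the halo have finite mass and finite $\int\rho^2$. The tensor virial theorem~\cite{BT} gives $\sigma^2=\int d^3r\,\nu z\,\partial_z\Psi$, where $\Psi$ is the DM potential and the stellar term is again subtracted. Integrating by parts, we find $\sigma^2=G\int d^3r\,\rho K_z$, where $K_z$ is the convolution of $\partial_z(z\nu)$ with $1/r$. Its Fourier transform is
\[
\hat K_z=-\frac{4\pi k_z}{k^2}\frac{\partial\hat\nu}{\partial k_z}.
\]

For ellipsoidal stars, $\hat\nu=f(\sqrt{\mathbf k^TH\mathbf k})$ with $H$ positive definite. We normalize the sky-plane block of $H$ to unit determinant, so that $f$ is the transform of the circularized surface density. Let $I=\int_0^\infty dq\,f'(q)^2$. Parseval's theorem, with $\mathbf k=k\mathbf n$, gives
\begin{equation}
\int d^3r\,K_z^2=\frac85\,IS,\qquad
S=5\int\frac{d\Omega_{\mathbf n}}{4\pi}\,\frac{n_z^2\,(H\mathbf n)_z^2}{(\mathbf n^TH\mathbf n)^{3/2}} .
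\label{eq:S}
\end{equation}
The spherical kernel has $\hat K=-4\pi f'(k)/(3k)$, so $L_\infty=8I/9$. The Cauchy--Schwarz inequality now gives $\sigma^4\leq\frac95G^2SL_\infty\int d^3r\,\rho^2$. With $D^2J=\eta\int d^3r\,\rho^2$ and $L_\infty=\pi^2a/36$, this is Eq.~\eqref{eq:shape}.

For $H={\rm diag}(1,1,h^2)$, we have $S=5h^4\int_0^1d\mu\,\mu^4[1+(h^2-1)\mu^2]^{-3/2}$, which gives the values quoted in Section~\ref{sec:floor}.

\section{Gaussian comparisons}
\label{app:st}

To prove Eq.~\eqref{eq:chi}, note that $u=\ln(\chi_m^2/m)$ has density proportional to $\exp[m(u-e^u)/2]$. The Gaussian density is proportional to $\exp(-mu^2/4)$. The logarithm of their ratio has derivative $m(1+u-e^u)/2\leq0$. The difference of the two densities therefore changes sign once, from positive to negative, and its integral up to any point is non-negative. This is the claim. Related comparisons for gamma variables appear in Ref.~\cite{Harremoes}.

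For Eq.~\eqref{eq:pois}, we use the zero-bias coupling of Goldstein and Reinert~\cite{GR}. Let $v=\sum_kw_k^2\lambda_k$. The case $v=0$ is trivial, so assume $v>0$ and define
\[
Y=\frac1{\sqrt v}\sum_kw_k(N_k-\lambda_k),\qquad Y^*=Y+\frac{Uw_\ell}{\sqrt v}.
\]
Here $U$ is uniform on $[0,1]$ and $P(\ell=k)=w_k^2\lambda_k/v$, with $U$, $\ell$, and $Y$ independent. A Poisson variable obeys $\langle(N-\lambda)\phi(N)\rangle=\lambda\langle\phi(N+1)-\phi(N)\rangle$. For any Lipschitz $\phi$, it follows that
\begin{equation}
\langle Y\phi(Y)\rangle=\sum_k\frac{w_k\lambda_k}{\sqrt v}\big\langle\phi(Y+w_k/\sqrt v)-\phi(Y)\big\rangle=\langle\phi'(Y^*)\rangle .
\end{equation}

Fix $t$, and let $\phi$ be the bounded solution of Stein's equation, $\phi'(x)-x\phi(x)=\mathbf 1_{x\leq t}-P(Z\leq t)$. By Lemma 2.3 of Ref.~\cite{CGS}, $|\phi'|\leq1$ and $x\phi(x)$ is increasing. Since $Y^*\geq Y$,
\begin{equation}
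P(Y^*\leq t)-P(Z\leq t)=\langle\phi'(Y^*)-Y^*\phi(Y^*)\rangle=\langle Y\phi(Y)-Y^*\phi(Y^*)\rangle\leq0 .
\end{equation}
Thus $Y+w_{\max}/\sqrt v\geq Y^*\gst Z$, which is Eq.~\eqref{eq:pois}.

\end{document}
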